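\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\QED}{{\hfill$\Box$\medskip}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Hh}{{\bf H}}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\db}{\bar\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large \bf Indefinite Hermitian Einstein Metrics on Compact Complex Surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}
Mathematics Subject Classification 53C50, 32J15, 53C25, 53C55

\begin{abstract}
Every indefinite Hermitian Einstein metric on a compact complex surface is shown to be conformally K\"ahler. The surfaces carrying one which is not K\"ahler are determined exactly, and new obstructions are found in the K\"ahler case. This decides existence for all surfaces except certain ruled surfaces defined by indecomposable bundles which are not stable.
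\end{abstract}

\section{Introduction}

Positive definite Einstein metrics compatible with the complex structure of a compact surface are well understood. LeBrun \cite{LeBrun1}, building on work of Derdzi\'nski \cite{Derdzinski}, proved that they are conformally K\"ahler. He later showed \cite{LeBrun2} that only two of them fail to be K\"ahler, those of Page \cite{Page} and of Chen, LeBrun and Weber. These proofs depend on positivity, and less is known for indefinite metrics. The basic result there is Petean's list \cite{Petean} of the surfaces which can carry an indefinite K\"ahler-Einstein metric. In this paper we shorten that list and remove the K\"ahler hypothesis.

Let $(M,J)$ be a compact connected complex surface. A pseudo-Riemannian metric $h$ is Hermitian if it is $J$-invariant, and we then put $\omega(x,y)=h(Jx,y)$. If $h$ is indefinite, it has signature $(2,2)$ and $\omega^2<0$ for the complex orientation, which is the only orientation we use.

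\begin{definition}
An indefinite Hermitian metric $h$ is Einstein if $Ric=\lambda h$ for a constant $\lambda$, where $Ric$ is the Ricci tensor of the Levi-Civita connection. It is K\"ahler if $d\omega=0$, and conformally K\"ahler if $d(f^2\omega)=0$ for some function $f>0$ on $M$.
\end{definition}

By a ruled surface we mean $\PP(E)$, where $E$ is a holomorphic bundle of rank two over a curve $S$ of genus $g$. We write $-e(E)$ for the least self-intersection of a section of $\PP(E)$. Then $E$ is stable exactly when $e(E)<0$, and $e(\OO\oplus L)=|\deg L|$. The bundle is polystable if it is stable or is a sum of two line bundles of equal degree.

Two kinds of examples are known.

\medskip
{\em K\"ahler examples}: Petean constructed indefinite K\"ahler-Einstein metrics on complex tori, hyperelliptic surfaces and primary Kodaira surfaces, and on $\PP(E)$ for $g\geq2$ and $E$ polystable.

\medskip
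{\em Non-K\"ahler examples}: Jelonek \cite{Jelonek} found indefinite Hermitian Einstein metrics on ruled surfaces with $g\geq 2$. At the end of the paper we obtain such metrics from Page's construction.

\medskip
Petean proved that a surface with an indefinite K\"ahler-Einstein metric is a torus, a hyperelliptic surface, a primary Kodaira surface, a ruled surface with $g\geq2$, or a surface of class $VII_0$ with $b_2>0$ and no global spherical shell. He also proved that a surface of Kodaira dimension $-\infty$ with any indefinite K\"ahler metric is ruled or of this last type \cite[Theorems 1 and 4]{Petean}. He left open which ruled surfaces occur. Our main result is the following.

\begin{theorem}\label{main}
Let $h$ be an indefinite Hermitian Einstein metric on a compact complex surface $M$. Then $h$ is conformally K\"ahler, and $M$ is one of the following:

a) a complex torus;

b) a hyperelliptic surface;

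c) a primary Kodaira surface;

d) $\PP(E)$, with $g\geq2$ and $E$ polystable;

e) $\PP(\OO\oplus L)$, with $g\geq2$ and $0<\deg L<2g-2$; or

f) $\PP(E)$, with $g\geq2$, $E$ indecomposable and $0\leq e(E)<2g-2$.

\noindent The metric is never K\"ahler in case (e), and is K\"ahler in all other cases. Every surface in (a)--(e) carries an indefinite Hermitian Einstein metric.
\end{theorem}

\begin{corollary}
A compact complex surface has a non-K\"ahler indefinite Hermitian Einstein metric if and only if it is as in (e). If $g\geq 2$, then $\PP(\OO\oplus L)$ has an indefinite K\"ahler-Einstein metric if and only if $\deg L=0$.
\end{corollary}

{\em Remark 1}: Thus over every curve of genus $g\geq2$, infinitely many ruled surfaces have no indefinite K\"ahler-Einstein metric. One of them comes from an indecomposable bundle, the non-split extension of $\OO$ by $K_S$. We do not know whether any surface in (f) has such a metric. The natural guess, that the K\"ahler list is exactly (a)--(d), is not proved here.

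{\em Remark 2}: We use the global spherical shell theorem: {\em a minimal surface of class $VII$ with $b_2>0$ contains a global spherical shell.} Its proof has so far appeared in preprints \cite{OpenAI}, \cite{Li}. It removes the last type from both of Petean's lists, and we claim no credit for that deduction. Its only other use is in Step 4 of Lemma \ref{nonzero}. Without it, our proof covers every surface whose minimal model is not a counterexample to that statement.

\section{Indefinite Hermitian Metrics}

In this section we derive the local form of the Einstein equations. The bundle $\Lambda^+$ spanned by $\omega$ and the real parts of $(2,0)$-forms is an eigenbundle of the Hodge operator, so the Levi-Civita connection $\nabla$ preserves it. Choose locally a $(2,0)$-form $\Omega$ with $\Omega\wedge\bar\Omega=-2\omega^2$. The wedge products of $\omega,\Omega,\bar\Omega$ are parallel. Hence there are a real 1-form $a$ and a complex 1-form $\sigma$ with
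$$\nabla\omega=\bar\sigma\otimes\Omega+\sigma\otimes\bar\Omega,\qquad \nabla\Omega=ia\otimes\Omega+2\sigma\otimes\omega .$$
Since $\nabla$ has no torsion,
\begin{equation}\label{first}
d\omega=\bar\sigma\wedge\Omega+\sigma\wedge\bar\Omega,\qquad d\Omega=ia\wedge\Omega+2\sigma\wedge\omega .
\end{equation}
As $d\Omega$ has type $(2,1)$, $\sigma$ has type $(1,0)$. Define a real 1-form $\theta$, a $(1,0)$ vector field $Z$ and two real 2-forms by
$$d\omega=\theta\wedge\omega,\qquad \iota_Z\Omega=\sigma,\qquad \gamma=i\sigma\wedge\bar\sigma\geq0,\qquad \rho=da .$$
None of these depends on the choice of $\Omega$. Since $ia$ is a connection form on the canonical bundle $K$, we have $[\rho]=2\pi c_1(M)$. The metric is K\"ahler exactly when $Z=0$, and $\rho$ is then its Ricci form.

Contracting $Z$ into $\Omega\wedge\bar\Omega=-2\omega^2$ and $\Omega\wedge\omega=0$ gives
\begin{equation}\label{alg}
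\theta^{0,1}=-4\iota_Z\omega,\qquad 4\sigma\wedge\omega=\theta\wedge\Omega .
\end{equation}
So if $\Omega=\psi\,dz_1\wedge dz_2$ in holomorphic coordinates, then
\begin{equation}\label{psi}
\db\log\psi=(ia+\tfrac12\theta)^{0,1}.
\end{equation}

The next proposition is a form of the Goldberg-Sachs theorem and of Derdzi\'nski's theorem (see \cite{Apostolov}, \cite{Derdzinski}). We include the proof because we need the formulas.

\begin{proposition}\label{structure}
If $h$ is Einstein, there are real functions $p,\nu$ on $M$ with
\begin{equation}\label{einstein}
\rho=p\,\omega-2\gamma,\qquad d\sigma=ia\wedge\sigma-\tfrac{i\nu}{2}\Omega,\qquad d\gamma=\tfrac{\nu}{2}\,d\omega .
\end{equation}
The function $\lambda=p+2\nu$ is constant, and $k=p-\nu$ satisfies $dk=-\frac32k\theta$.
\end{proposition}

Proof: Put $P=\rho+2\gamma$ and $Q=d\sigma-ia\wedge\sigma$. The curvature of $\Lambda^+$ sends $\Omega$ to $iP\otimes\Omega+2Q\otimes\omega$. As in the definite case \cite{Besse}, the Einstein condition says that $P$ and $Q$ are sections of $\Lambda^+\otimes\C$. Now $Q$ has no $(0,2)$ part, and differentiating (\ref{first}) gives $Q\wedge\bar\Omega+\bar Q\wedge\Omega=0$ and $iP\wedge\Omega+2Q\wedge\omega=0$. Therefore
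$$P=p\,\omega+\bar r\,\Omega+r\,\bar\Omega,\qquad Q=-\tfrac{i\nu}{2}\Omega+ir\,\omega$$
with $p,\nu$ real. We also have the Bianchi identity
\begin{equation}\label{bianchi}
dQ-ia\wedge Q=-iP\wedge\sigma .
\end{equation}
Its $(1,2)$ part reads $\db r=r\,(ia-2\theta)^{0,1}$. On the open set where $r\neq0$, this and (\ref{psi}) imply $\db a^{0,1}=0$. But $\db a^{0,1}=P^{0,2}=r\bar\Omega$. So $r\equiv0$, which proves the first two equations in (\ref{einstein}). The third follows from the second and (\ref{first}).

Finally, $d\rho=0$ gives $dp=(\nu-p)\theta$, while (\ref{bianchi}) and (\ref{alg}) give $d\nu=\frac12(p-\nu)\theta$. The last two assertions follow.
\QED

From now on $h$ is Einstein. When it is K\"ahler, $\nu=0$ and $p=\lambda$ is the Einstein constant. Replacing $h$ by $-h$ changes the signs of $Z$, $p$ and $\nu$.

\begin{lemma}\label{field}
The field $Z$ satisfies $\db Z=-\frac12\theta^{0,1}\otimes Z$. It is thus a holomorphic section of $T^{1,0}M\otimes N$ for a topologically trivial holomorphic line bundle $N$. At each zero of $Z$, its derivative has trace $-i\nu/2$. Moreover $\iota_Z\gamma=0$ and $\iota_Zd\gamma=-\frac{i\nu}{2}\gamma$.
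\end{lemma}

Proof: By (\ref{einstein}), the coefficients of $\sigma$ in holomorphic coordinates satisfy $\db\sigma_j=ia^{0,1}\sigma_j$. Those of $Z$ are $\pm\sigma_j/\psi$, so (\ref{psi}) gives the first equation. Since $\db a^{0,1}=0$, (\ref{psi}) also gives $\db\theta^{0,1}=0$. We take for $N$ the trivial bundle with the operator $\db+\frac12\theta^{0,1}$. At a zero of $Z$ we have $d\sigma=(\operatorname{tr}DZ)\,\Omega$, which determines the trace. The last identities follow from $\sigma(Z)=0$, (\ref{first}) and (\ref{einstein}).
\QED

So $Z$ is locally a holomorphic vector field times a smooth function without zeros. If $Z\not\equiv0$, it defines a singular holomorphic foliation.

The next lemma applies to $K^{-1}$ the maximum principle which Petean applied to $K$.

\begin{lemma}\label{max}
Suppose $b_1(M)$ is even. If $c_1(M)$ is the real class of an effective divisor, then $p$ vanishes somewhere. Also, $M$ is not a ruled surface with $g=0$.
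\end{lemma}

Proof: The surface has a positive definite K\"ahler metric, so the $\partial\db$-lemma holds. If $c_1(M)=[D]$, there is therefore a norm on $\OO(D)$ with $\rho=-i\partial\db\log|s|^2$ off $D$, where $s$ defines $D$. At a maximum of $|s|$ we get $p\,\omega=\rho+2\gamma\geq0$. Since $\omega$ is indefinite, $p=0$ there.

On a ruled surface with $g=0$ we can write $2\pi c_1=[\omega_0]+2\pi[D]$ with $\omega_0$ positive definite and $D$ effective. The same argument gives $p\,\omega\geq\omega_0$ at some point, which is impossible.
\QED

\section{Conformally K\"ahler Metrics}

By Proposition \ref{structure}, either $k$ has no zeros or $k\equiv0$. In the first case $|k|^{2/3}\omega$ is closed. In the second case $p=\nu$ is constant, and the next two lemmas show that $h$ is K\"ahler.

We will use the classification of surfaces \cite{Barth}. We also need the fact that a surface with a non-trivial holomorphic vector field which vanishes somewhere has Kodaira dimension $-\infty$ \cite{CHK}.

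\begin{lemma}\label{nonzero}
If $k\equiv0$, then $\nu=0$.
\end{lemma}

Proof: Otherwise we may assume that $p=\nu$ is a positive constant. Then $Z\not\equiv0$ by (\ref{einstein}). Put $X=i(Z-\bar Z)$ and $X'=Z+\bar Z$. Let $t$ be a local holomorphic function, constant on the leaves, with $dt\neq0$. Away from the zeros of $Z$ write $\gamma=e^u\,i\,dt\wedge d\bar t$. Lemma \ref{field} gives
\begin{equation}\label{expand}
Xu=\nu,\qquad X'u=0 .
\end{equation}
In particular $u$ has no maximum along a leaf.

\medskip
{\em Step 1: $Z$ has a zero.} From (\ref{first}) and (\ref{einstein}),
$$d(\sigma\wedge\bar\Omega)=i\nu\,\omega^2+2i\,\gamma\wedge\omega .$$
So $2\int\gamma\wedge\omega=-\nu\int\omega^2$, and
$$4\pi^2c_1^2=\int(\nu\omega-2\gamma)^2=3\nu^2\int\omega^2<0 .$$
If $Z$ had no zeros, there would be a global $(1,0)$-form $\xi$ with $\xi(Z)=1$. Then $\Omega=\xi\wedge\sigma$ and $d\sigma=i(a-\frac\nu2\xi)\wedge\sigma$. Differentiating gives $(\rho-\frac\nu2d\xi)\wedge\sigma=0$. Hence $(\rho-\frac\nu2d\xi)^2=0$ and $c_1^2=0$, a contradiction.

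\medskip
{\em Step 2: the zeros are isolated.} Suppose $Z$ vanishes along a curve. The trace of $DZ$ is not zero, so near a general point of the curve there are holomorphic coordinates $(t,\zeta)$ with $Z=\chi\,\zeta\,\partial_\zeta$, where $\chi$ is smooth and nowhere zero. Then $u-\log|\zeta|^2$ is smooth. For $\delta$ small and $R$ large, the set $\Sigma=\{|t|<\delta,\ u=-R\}$ is therefore a union of circles, one for each $t$. By (\ref{expand}) these are closed orbits of $X'$.

Let $\varphi_s$ be the flow of $X$. Backward orbits from $\Sigma$ stay in the chart, with $u$ decreasing. So $(x,s)\mapsto\varphi_s(x)$ is injective on $\Sigma\times[0,\infty)$. By Lemma \ref{field}, $\varphi_s^*\gamma=e^{\nu s}\gamma$. Away from its zeros, $X'$ spans the kernel of $d\gamma=du\wedge\gamma$. Hence $\varphi_s$ carries the circle over $t$ to a closed orbit of $X'$, of minimal period $\ell(t,s)$, say.

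Now $\iota_{X'}\iota_X(\Omega\wedge\bar\Omega)=-2\gamma$. So the region swept out by $\Sigma$ has volume
$$2\int_0^\infty e^{\nu s-R}\left(\int_{|t|<\delta}\ell(t,s)\,i\,dt\wedge d\bar t\right)ds$$
with respect to $\Omega\wedge\bar\Omega$. The periods of the non-constant closed orbits of a smooth vector field on a compact manifold have a positive lower bound \cite{Yorke}. The volume is therefore infinite, which is absurd.

\medskip
{\em Step 3: $b_1(M)$ is not even.} Suppose first that $b_1$ is even and positive. For a holomorphic 1-form $\xi$, the section $\xi(Z)$ of $N$ has a zero. Since $c_1(N)=0$ and $M$ is of K\"ahler type, it vanishes identically. So the Albanese map has a curve as its image, and its fibers are tangent to $Z$. On a general fiber $u$ is a smooth function. It has a maximum, contrary to (\ref{expand}).

If $b_1=0$, then $N$ is trivial and the foliation is defined by a global holomorphic field $Y$ with zeros. So $M$ is rational. Let $G$ be the Zariski closure of the flow of $Y$ in the linear algebraic group ${\rm Aut}_0(M)$. If $G$ has an open orbit, the wedge product of two of its vector fields is a non-trivial section of $K^{-1}$. This contradicts Lemma \ref{max}.

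Otherwise there is a non-constant $G$-invariant rational function $t$. Its points of indeterminacy are zeros of $Z$; blow them up to obtain a fibration. Along a general fiber $e^u$ is continuous, and it vanishes exactly over the zeros of $Z$. Its positive maximum again contradicts (\ref{expand}).

\medskip
{\em Step 4: $b_1(M)$ is not odd.} Let $M'$ be the minimal model. Both $N$ and $Z$ descend to $M'$, giving a section $Z'$ with isolated zeros which vanishes at every center of blowing up. By Step 1 it has a zero, so $c_2(M')>0$. If $b_1$ is odd, $M'$ must then be of class $VII_0$ with $n=b_2=c_2=-c_1^2>0$, and it contains a global spherical shell.

Such a surface has exactly $n$ rational curves, and their union $D$ has normal crossings. There are three possibilities \cite{Dloussky}: $D$ is a cycle with trees attached; $D$ is a cycle with $D^2=0$; or $M'$ is an Inoue-Hirzebruch surface. Recall also that the intersection form is negative definite.

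Every component $C$ of $D$ is tangent to $Z'$. If not, applying $Z'$ to the local equations of $C$ gives a non-trivial section of $(\OO(C)\otimes N)|_C$ vanishing at the nodes of $C$. As $C^2\leq0$, the curve $C$ would be smooth and numerically trivial, contrary to adjunction. So $Z'$ vanishes at the double points of $D$. On the normalization of each component it gives a non-trivial vector field, which has at most two zeros. This excludes trees.

Suppose $D$ is a cycle with $D^2=0$. Each normalized component then has normal bundle of degree $-2$. The $n$ nodes account for $c_2$, so they are the only zeros and are non-degenerate. Let $x_j$ be the ratio of the normal to the tangential eigenvalue at the first node of the $j$-th component. The Camacho-Sad formula \cite{Brunella} says that the ratio at its second node is $-2-x_j$. Thus $x_{j+1}=-1/(2+x_j)$. This M\"obius map is parabolic, and its only periodic point is $-1$. So $DZ'$ has trace zero at all nodes. The Baum-Bott formula \cite{Brunella} gives $c_1^2=\sum(\operatorname{tr}DZ')^2/\det DZ'=0$, a contradiction.

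In the Inoue-Hirzebruch case we may pass to a double cover and use the following description \cite{Inoue2}, in which $\Hh$ is the upper half plane. We have $M'\setminus D=(\Hh\times\C)/\Gamma$, where $\Gamma$ is generated by a lattice of real translations and a map $(z_1,z_2)\mapsto(\alpha z_1,\alpha^{-1}z_2)$ with $\alpha>1$. The divisor $D$ contains every curve and has negative definite intersection matrix. It is covered by charts in which $D=\{x_1x_2=0\}$ and $2\pi iz_1$, $2\pi iz_2$ are independent real linear combinations of $\log x_1$, $\log x_2$.

Hence $T^{1,0}M'(-\log D)=T_1\oplus T_2$, where $T_j$ is the flat bundle spanned by $\partial/\partial z_j$. These two bundles are not isomorphic, because their holonomies differ and $M'$ has no holomorphic 1-forms. A non-trivial section of $T_j\otimes N$ has no zeros, by negative definiteness. So $Z'$ is a nowhere zero section of just one $T_j\otimes N$, and its zeros as a vector field are the nodes of $D$. Blowing up a node preserves this local description, so the description holds on $M$ as well.

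Take for $t$ the coordinate other than $z_j$. Then $e^u$ is $|x_1x_2|^2$ times a smooth function in each chart, while $\im t$ grows at most logarithmically. So the $\Gamma$-invariant function $\phi=e^u(\im t)^2$ extends continuously by zero to all of $M$. By (\ref{expand}), $X\phi=\nu\phi$. This is impossible at the positive maximum of $\phi$.
\QED

\begin{lemma}\label{zero}
If $p\equiv\nu\equiv0$, then $h$ is K\"ahler.
\end{lemma}

Proof: Suppose $Z\not\equiv0$. The equations $d\sigma=ia\wedge\sigma$ and $da=-2\gamma$ are the structure equations of the hyperbolic plane of curvature $-4$. So on the universal cover there is a non-constant holomorphic map $\Phi$ to $\Hh$ with
$$\gamma=\frac{i\,d\Phi\wedge d\bar\Phi}{4(\im\Phi)^2}.$$
Since $\pi c_1(K)=[\gamma]$, we have $c_1^2=0$, and $K$ has non-negative degree on every curve. Thus $M$ is minimal, and is not rational, ruled or of general type. The existence of $\Phi$ excludes Hopf surfaces and Kodaira dimension zero. A class $VII_0$ surface with $b_2=0$ is a Hopf or an Inoue surface \cite{Teleman}. So $M$ is properly elliptic or an Inoue surface.

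In the elliptic case $K$ has degree zero on the fibers, so $\Phi$ is constant on their lifts. Thus $\Phi$ descends to the universal cover of the base orbifold, which must be a disc. After a finite unramified cover of $M$ there are no multiple fibers, the base $S$ has genus $g\geq2$, and $\gamma$ is pulled back from $S$. The Schwarz lemma gives $\int_S\gamma\leq\pi(2g-2)$.

If $b_1$ is even, the canonical bundle formula says that $K$ is numerically $2g-2+c_2/12$ times a fiber, so $c_2=0$. If $b_1$ is odd, $c_2=0$ in any case. All fibers are therefore smooth. After another finite cover, $M$ is a principal elliptic bundle over $S$.

Let $(z,w)$ be base and fiber coordinates in the elliptic case. In the Inoue case let them be the coordinates on the universal cover $\Hh\times\C$; there $\Phi$ is independent of $w$ by Liouville's theorem. In both cases $\gamma=\mu(z)\,i\,dz\wedge d\bar z$, where $\mu\geq0$ has isolated zeros. Write
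$$\omega=i\,(A\,dz\wedge d\bar z+B\,dz\wedge d\bar w+\bar B\,dw\wedge d\bar z+C\,dw\wedge d\bar w),$$
and put $Z=\frac{i}{2\eta}\partial_w$ where $\mu\neq0$. Lemma \ref{field}, (\ref{alg}) and (\ref{first}) give the linear equations
\begin{equation}\label{linear}
\db\eta=-i\,\iota_{\partial_w}\omega,\qquad \partial\omega=2i\mu\eta\,dz\wedge dw\wedge d\bar z .
\end{equation}
In components they say that
\begin{equation}\label{comp}
\eta_{\bar w}=C,\qquad \eta_{\bar z}=\bar B,\qquad \eta_{z\bar z}-A_w=2\mu\eta .
\end{equation}
Since $C$ is real, $\eta\,dw+\bar\eta\,d\bar w$ is a closed 1-form without zeros on each leaf where $\mu\neq0$.

\medskip
{\em Elliptic bundles}: Let $c(z)$ be the mean of $\eta$ on the fiber. It is a function on $S\setminus\{\mu=0\}$. It has no zeros, since a closed 1-form without zeros on a torus is not exact.

If $\mu$ vanishes at $z=0$, Lemma \ref{field} gives $\eta=z^{-m}\eta_1$ with $m>0$ and $\eta_1$ smooth and nowhere zero. As $\partial_{\bar w}\eta_1=z^mC$, the function $\eta_1$ is constant on that fiber. So $c$ has winding number $-m$ around the point. These winding numbers add up to zero, and hence $\mu>0$ everywhere. Averaging (\ref{comp}) gives $c_{z\bar z}=2\mu c$. Then $|c|^2$ is strictly subharmonic on the compact curve $S$, which is impossible.

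\medskip
{\em Inoue surfaces}: Up to a double cover, the deck group is generated by a lattice $\Gamma_0$ in a group $G$ and by a map $g_0$ normalizing $\Gamma_0$. There are two types \cite{Inoue1}; in both, $\alpha>1$.

i) $G=\R\times\C$ acts by translations, and $g_0(z,w)=(\alpha z,\beta w)$ with $\alpha|\beta|^2=1$.

ii) $G$ consists of the maps $(z,w)\mapsto(z+s_1,w+s_2z+s_3)$ with $s_j\in\R$, and $g_0(z,w)=(\alpha z,w+w_0)$. In this case put $\beta=1$.

\noindent The group $G$ acts simply transitively on the level sets of $y=\im z$, and $\Gamma_0$ acts on $z$ by a dense group of real translations. So $\mu$ depends only on $y$. Its zeros being isolated, $\mu>0$. The function $\eta$ is $\Gamma_0$-invariant and $\eta\circ g_0=\eta/\beta$. Its mean $c(y)$ on the compact manifold $\{\im z=y\}/\Gamma_0$ thus satisfies $c(\alpha y)=c(y)/\beta$.

We claim that $c(y)\neq0$. The translations in $w$ act on this compact manifold with only one invariant probability measure. Indeed, such a measure lifts to the product of Lebesgue measure in $w$ with a measure in $\re z$ invariant under a dense group of translations. So the means of $\eta$ over large discs in the $w$-planes tend uniformly to $c(y)$.

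On one such plane write $\eta=U_w$ with $U$ real. Then $|dU|$ lies between two positive constants. The average of $U$ over discs of a fixed radius differs from $U$ by a bounded function. If $c(y)=0$, the gradient of this average is uniformly small when the radius is large, so $U=o(|w|)$. But $U$ grows at least proportionally to arc length along a gradient line. This proves the claim.

The group $G$ preserves the equations (\ref{linear}), so we may average $\eta$ and $\omega$ over $\Gamma_0\backslash G$ (compare \cite{Belgun}). We obtain a $G$-invariant solution with $\eta=c(y)$, $C=0$ and $\bar B=\frac i2c'$.

For type (i), invariance gives $A_w=0$, and so $c''=8\mu c$. Thus $|c|$ is convex on $(0,\infty)$. But $|c(\alpha y)|=\alpha^{1/2}|c(y)|$, and no convex function is comparable to $\sqrt y$.

For type (ii), invariance gives $A_w+A_{\bar w}=0$ and $zA_w+\bar zA_{\bar w}=-2\re B$. Hence $A_w=(i/y)\re B$, and (\ref{comp}) becomes
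$$c''+\frac{2i}{y}\im c'=8\mu c .$$
Since $c(\alpha y)=c(y)$, the real and imaginary parts of $c$ attain their extrema. The maximum principle shows that both vanish, contrary to the claim.
\QED

We have proved

\begin{theorem}\label{conformal}
An indefinite Hermitian Einstein metric on a compact complex surface is conformally K\"ahler. If it is not K\"ahler, then $k$ is nowhere zero and not constant.
\end{theorem}

We can now find the surfaces on which the second case occurs.

\begin{proposition}\label{nonkahler}
If $h$ is not K\"ahler, then $M$ is as in Theorem \ref{main} (e).
\end{proposition}

Proof: Write $k=\varepsilon f^3$ with $f>0$ and $\varepsilon=\pm1$. Then $\theta=-2df/f$, and $\hat\omega=f^2\omega$ is closed. By Lemma \ref{field} and (\ref{alg}), the field $Y=2Z/f$ is holomorphic and $\iota_Y\hat\omega=\db f$. So the flow of $W=Y+\bar Y$ preserves $J$ and $\hat\omega$, and the zeros of $Y$ are the critical points of $f$.

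Thus $M$ has Kodaira dimension $-\infty$ and carries an indefinite K\"ahler metric. By Petean's theorem and Remark 2, $M=\PP(E)$. By Lemma \ref{max}, $g\geq1$. Having zeros, $Y$ is then vertical, so it comes from a trace-free endomorphism of $E$ with constant eigenvalues. The flow preserves volume, and so almost every point is recurrent. Hence the flow is a non-trivial rotation of each fiber, and the eigenspaces split $E$.

We may take $E=\OO\oplus L$ with $d=\deg L\geq0$. The zeros of $Y$ form two sections $C_1,C_2$, of self-intersections $\pm d$. On them $f$ takes its minimum $f_1$ and its maximum $f_2$.

In a fiber coordinate centered on $C_j$ we have $Y=-im_j\zeta\partial_\zeta$, with $m_2=-m_1\neq0$. By Lemma \ref{field}, $m_j=\nu/f$ on $C_j$. Changing the sign of $h$ if necessary, assume $m=m_1>0$. The tangent lines to $C_j$ and to the fiber are different eigenspaces of an isometry, so they are orthogonal. Hence $\hat\omega=\frac i2\mu_j\,d\zeta\wedge d\bar\zeta$ on the second line, with $\mu_j\neq0$, and along the fiber
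$$f=f_j+\tfrac12m_j\mu_j|\zeta|^2+O(|\zeta|^3).$$
So $\mu_1,\mu_2>0$. Since $\omega$ is indefinite, it is negative on both $C_1$ and $C_2$.

As $3\nu=\lambda-k$, we have
\begin{equation}\label{weights}
\lambda-\varepsilon f_1^3=3mf_1,\qquad \lambda-\varepsilon f_2^3=-3mf_2 .
\end{equation}
Subtracting shows that $\varepsilon=1$, and then $\lambda>0$. Therefore $3p=\lambda+2f^3>0$. Since $\gamma$ vanishes along $C_j$,
$$2\pi(2-2g+C_j^2)=\int_{C_j}\rho=\frac{\lambda+2f_j^3}{3f_j^2}\int_{C_j}\hat\omega<0 .$$
This gives $d<2g-2$, and in particular $g\geq2$.

If $d=0$, the two sections are homologous. The last formula then shows that $(\lambda+2f_j^3)/f_j^2$ is independent of $j$, that is, $\lambda(f_1+f_2)=2f_1^2f_2^2$. But eliminating $m$ from (\ref{weights}) gives $\lambda(f_1+f_2)=f_1f_2(f_1^2+f_2^2)$. So $f_1=f_2$, a contradiction.
\QED

\section{Indefinite K\"ahler-Einstein Metrics}

By Petean's theorem and Remark 2, it remains to consider $M=\PP(E)$ with $g\geq2$. Here $c_1\neq0$, so a K\"ahler-Einstein metric has $p=\lambda\neq0$.

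\begin{proposition}\label{bound}
If $\PP(E)$ has an indefinite K\"ahler-Einstein metric, then $e(E)<2g-2$.
\end{proposition}

Proof: Let $C_0$ be a section with $C_0^2=-e(E)$, and let $F$ be a fiber. Then $c_1(M)$ is the class of $2C_0+(e(E)-2g+2)F$. If $e(E)\geq2g-2$, this divisor is effective, contrary to Lemma \ref{max}.
\QED

{\it Notation}: Let $h_S$ be the metric of curvature $-1$ on $S$, and $\omega_S$ its area form. For a line bundle $L$ put $\kappa=\deg L/(2g-2)$, and choose a norm $r$ on $L$ of constant curvature. Write $d^c=i(\db-\partial)$ and $\tau=d^c\log r$. Then $\tau$ restricts to the angle form on each fiber, and $d\tau=-\kappa\,\omega_S$.

The second obstruction is Futaki's invariant, in the form given by Futaki and Morita \cite{FM}. Kamada \cite{Kamada} used a related invariant to obstruct scalar-flat indefinite K\"ahler metrics.

\begin{proposition}\label{futaki}
If $\PP(\OO\oplus L)$ has an indefinite K\"ahler-Einstein metric, then $\deg L=0$.
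\end{proposition}

Proof: Let $Y$ be the holomorphic field generating scalar multiplication on $L$. For a volume form $V$, let $u$ be the divergence of $Y$ and put
$$\rho_V=-i\partial\db\log V,\qquad I(V)=\int_Mu\,\rho_V^2 .$$
In coordinates one checks that $\iota_Y\rho_V=-i\db u$. The derivative of $I(e^{s\phi}V)$ at $s=0$ is
$$\int_M(Y\phi)\,\rho_V^2-2i\int_Mu\,\partial\db\phi\wedge\rho_V .$$
Contracting $Y$ into $\partial\phi\wedge\rho_V^2=0$ gives $(Y\phi)\rho_V^2=-2i\,\partial\phi\wedge\db u\wedge\rho_V$. So the derivative vanishes by Stokes' theorem, and $I$ is independent of $V$.

For a K\"ahler-Einstein metric take $V=-\omega^2$. Then $\rho_V=\lambda\omega$ and $I=-\lambda^2\int uV=0$. Next take $V=r(1+r^2)^{-2}dr\wedge\tau\wedge\omega_S$. Then
$$u=\frac{1-r^2}{1+r^2},\qquad \rho_V=(\kappa u-1)\,\omega_S-du\wedge\tau,$$
and so
$$I=8\pi^2(2g-2)\int_{-1}^1u(\kappa u-1)\,du=\frac{16\pi^2}{3}\deg L .$$
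\QED

\begin{corollary}
If $h$ is K\"ahler, then $M$ is as in Theorem \ref{main} (a), (b), (c), (d) or (f).
\end{corollary}

Together with Theorem \ref{conformal} and Proposition \ref{nonkahler}, this proves all of Theorem \ref{main} except existence. For (a)--(d), existence is in \cite{Petean}. For (e) we reverse the sign of the base metric in Page's construction. No novelty is claimed for these metrics (see \cite{Jelonek}); we give the computation in order to cover every $L$ in the stated range.

\medskip
{\em Ruled surfaces of type (e)}: Here $0<\kappa<1$. By continuity there is $T>0$ with
$$\kappa=\frac{\sinh2T+\sinh T}{\cosh2T+2\cosh T},$$
since the right side tends to $0$ as $T\to0$ and to $1$ as $T\to\infty$. Put
$$H(x)=\frac{x^2}{\kappa}-\frac{x^4+2x^3+2x+1}{2(\sinh2T+\sinh T)} .$$
Then $H>0$ on $(e^{-T},e^T)$. At $x=e^{\mp T}$ we have $H=0$ and $H'=\pm2x$. Define a function $x$ of $r$, with values in this interval, by $dr/r=x\,dx/H$. The boundary conditions say that
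$$\hat h=-\kappa x\,h_S+\frac xH\,dx^2+\frac Hx\,\tau^2$$
extends smoothly over the zero and infinity sections of $\PP(\OO\oplus L)$. It is an indefinite K\"ahler metric, with K\"ahler form $\hat\omega=d(x\tau)$. Moreover
$$\hat\rho=-\omega_S-\tfrac12\,d\Big(\frac{H'}{x}\tau\Big),\qquad dd^cx=d\Big(\frac Hx\tau\Big),$$
where $\hat\rho$ is its Ricci form.

The function $x$ is the Hamiltonian of the circle action, so its Hessian is $J$-invariant. Hence $h=(x+1)^{-2}\hat h$ is Einstein exactly when $\hat\rho+(x+1)^{-1}dd^cx$ is pointwise a multiple of $\hat\omega$. Equating the horizontal and vertical eigenvalues, this condition becomes
$$(x+1)\Big(xH''-2H'+\frac{2x}{\kappa}\Big)=2\,(xH'-2H).$$
The function $x^2/\kappa$ solves this equation, and $x^4+2x^3+2x+1$ solves the associated homogeneous equation. So $h$ is an indefinite Hermitian Einstein metric. It is not K\"ahler, because $x$ is not constant. This completes the proof of Theorem \ref{main}.

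\end{document}
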